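# Complexity of Parikh abstractions for visibly pushdown storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite automaton with $n$ states operate a storage whose legal instruction sequences form a fixed visibly pushdown language $S$ of well-matched words. How large must a nondeterministic finite automaton (NFA) with the same Parikh image be? The answer is known to be quasi-polynomial for a counter and exponential for a stack. We prove a trichotomy: for every $S$, the worst-case size is polynomial, or superpolynomial but at most $n^{O(\log n)}$, or at least $2^{\Omega(n)}$. In the first two cases it is polynomial for each fixed input alphabet. The same method shows that the $S$-constrained shortest path problem is always in NC or P-complete. Both classifications are decidable. For general context-free storage the trichotomy fails.

## 1 Introduction

A **storage type** can be described by the language $S$ of its legal instruction sequences. The Dyck language $D_1$ on one pair of brackets describes a counter, and the Dyck language $D_2$ describes a stack. Both are **visibly pushdown languages** [3]: each instruction determines whether it pushes or pops. This class contains every storage type obtained by imposing a regular condition on the tree of nested pushes and pops. An *$S$-automaton* is a finite automaton that issues instructions as it runs and accepts only if they form a word of $S$.

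The **Parikh image** of a language records how often each letter occurs in each word. By Parikh's theorem [14], every $S$-automaton has an NFA with the same Parikh image. Write $P_S(n)$ for the number of NFA states needed in the worst case for $n$-state $S$-automata. Three kinds of behaviour are known:

- For a stack that is filled once and then emptied, $P_S$ is polynomial (see [9]).
- For a counter, Atig, Chistikov, Hofman, Kumar, Saivasan and Zetzsche [4] proved $P_S(n)\le n^{O(\log n)}$, and a polynomial bound for fixed input alphabets. Chistikov and Vyalyi [8] proved $P_S(n)\ge n^{\Omega(\sqrt{\log n/\log\log n})}$.
- For a full stack, $P_S$ is exponential (see [9]).

The upper bound for counters moves cycles along a run, and it depends on the fact that counter updates commute. It does not apply once the storage remembers which symbols were pushed. This leaves two questions. Which storage types have small abstractions? Do other growth rates occur?

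Similar questions have a long history for **path problems** constrained by a context-free language. Ullman and Van Gelder [17] showed that polynomial-size derivations put such a problem in NC. Afrati and Papadimitriou [1] proved an NC versus P-complete dichotomy for simple chain programs. Rubtsov and Vyalyi [16] identified further easy and hard languages and left the border open. Weighted shortest paths can be found in polynomial time for every context-free constraint [5]. The worst-case length of a shortest unweighted path is the rational index [7], and for context-free languages it can lie strictly between polynomial and exponential [15]. Visibly pushdown languages have been classified by other measures, such as sliding-window space [10].

### Our contribution

We define three properties of $S$, called *expansive*, *tame* and *prunable* (Section 2). All three are decidable (Theorem 19).

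**Parikh image.** Every well-matched visibly pushdown language falls in exactly one row of the following table (Theorem 10).

| Storage type $S$ | Lower bound on $P_S(n)$ | Upper bound on $P_S(n)$ |
|---|---|---|
| not expansive | | $n^{O(1)}$ |
| expansive and tame | $n^{\Omega(\sqrt{\log n/\log\log n})}$ | $n^{O(\log n)}$ |
| not tame | $2^{\Omega(n)}$ | $2^{O(n^2)}$ |

- For tame $S$ and a fixed input alphabet, polynomial size suffices (Theorem 18). Thus both Parikh size bounds of [4] hold for *every* such storage type with $P_S(n)=2^{o(n)}$.
- The gap between $n^{O(\log n)}$ and $2^{\Omega(n)}$ extends to visibly pushdown languages with unmatched letters (Proposition 20). It fails for context-free languages (Proposition 21).

**Shortest paths.** If $S$ is prunable, then optimal paths with polynomially many edges always exist, and the $S$-constrained shortest path problem is in NC. Otherwise the problem is P-complete (Theorem 9).

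The main step is a balancing lemma (Lemma 12). It shows that, for tame $S$, a run with many nested repetitions can be reshaped without changing how often any transition is used. An extremal argument then removes all such repetitions.

Several ingredients are borrowed. Converting bounded Strahler number into an NFA is due to Esparza et al. [9], and a similar argument appears in [4]. The fixed-alphabet step uses semilinear normal forms [12, 13], as [4] does. Our forks resemble the patterns in Beauquier's description of context-free generators [6].

We do not close the gap within the middle row, and we do not classify unweighted reachability for non-prunable $S$.

### Applications

Consider words with two kinds of brackets that are well matched when the kinds are ignored, and count the matched pairs whose kinds disagree. Requiring this count to be zero gives $D_2$, with exponential abstractions and P-complete shortest paths. Requiring it to be divisible by any fixed positive integer gives a tame language (Example 4). The abstractions then become quasi-polynomial, and shortest paths fall into NC.

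Prunability is also a decidable sufficient condition for a polynomial rational index, and hence for parallel evaluation of the corresponding path query.

## 2 Preliminaries

### 2.1 Visibly pushdown storage

A finite alphabet $\Gamma$ is partitioned into *calls*, *returns* and *internal* letters. The *effect* $\delta(w)$ is the number of calls in $w$ minus the number of returns. The *height* of a position is the effect of the prefix that ends there. A word is *well matched* if its effect is zero and no height is negative. Let $W$ be the set of these words.

A *prime* is an internal letter or a word $\gamma u\gamma'$, where $\gamma$ is a call, $\gamma'$ is a return, and the *interior* $u$ lies in $W$. The *nesting tree* of $w\in W$ has a root of depth $0$ with interior $w$. The children of a node are the primes into which its interior factors. Hence the *arity* (number of children) of a node of depth $j$ is the number of letters in its interior that start at height $j$.

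Fix a visibly pushdown language $S\subseteq W$. All constants and polynomials may depend on $S$. For $w,w'\in W$, write $w\equiv w'$ if $xwy\in S\iff xw'y\in S$ for all $x,y\in\Gamma^*$. The monoid $H=W/{\equiv}$ is finite and computable from an automaton for $S$ [2]. We write $[w]$ for the class of $w$.

An *$S$-automaton* is a finite automaton whose transitions carry an input label in $\Sigma\cup\{\varepsilon\}$ and a storage label in $\Gamma\cup\{\varepsilon\}$. A run is *accepting* if it leads from the initial state to a final state and its storage label lies in $S$. We define $P_S(n)$ as the least $M$ such that every $S$-automaton with at most $n$ states, over any $\Sigma$, has a Parikh-equivalent NFA with at most $M$ states.

### 2.2 Runs and parse trees

Transitions that differ only in their input labels are merged into one *edge*, so there are $O(n^2)$ edges. A run is a path of edges, and its *label* means its storage label. Let $\psi(w)$ count the occurrences of each edge in the run $w$. Runs with equal $\psi$ can read the same Parikh vectors.

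An edge is a call or a return if its label is, and is internal otherwise. The notions of Section 2.1 therefore apply to runs. The *sort* of a well-matched run consists of its two endpoints and the class of its label. There are $N=n^2|H|$ sorts. Replacing a factor by one of the same sort preserves acceptance.

We use a grammar with a *list* variable and a *prime* variable for each sort, so it has $V=2N$ variables. Its rules are all instances of
$$L\to\varepsilon,\qquad L\to L'P,\qquad P\to\text{(internal edge)},\qquad P\to\text{(call)}\,L\,\text{(return)}$$
in which the sorts fit together. Every well-matched run has a unique *parse tree* rooted at a list variable. For a run of length $\ell\ge1$, it has at most $3\ell$ nodes. The *Strahler number* of a parse tree is the largest depth of a perfect binary tree that it contains as a topological minor.

We call $S$ **expansive** if, for some $S$-automaton, the parse tree of some accepting run has a node with two incomparable descendants that carry the same variable as that node. It suffices to consider the one-state automaton with a loop for every label.

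### 2.3 Probes

A *shape* is a finite ordered unlabelled tree. The *excess* of an inner node is its arity minus $2$. Let $\mathrm{ex}_l(s)$ be the sum of the excesses at depth $l$ in $s$. We write $\mathrm{ex}(s)$ for the vector of these sums and call $\sum_l\mathrm{ex}_l(s)$ the *total* of $s$.

An inner node is *thin* if its arity is $1$ and *thick* if its arity is at least $3$. In both cases it is *irregular*. A shape without irregular nodes is *binary*. An irregular node is *top* if no proper ancestor is irregular, and *bottom* if no proper descendant is irregular. The four *kinds* of nodes are top thin, top thick, bottom thin and bottom thick.

**Definition 1 (fork).** A *fork* is a tuple $(a,b,c,t)$ of words with $abc,t\in W$ and $\delta(b)=0$. It encodes shapes as well-matched words:
$$\langle\text{leaf}\rangle=t,\qquad \langle(s_1,\dots,s_r)\rangle=a\,\langle s_1\rangle\,b\,\langle s_2\rangle\cdots b\,\langle s_r\rangle\,c .$$

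**Definition 2 (probe).** A *probe* is a fork with $atbtc\equiv t$, together with words $x,y$ such that $xty\in S$. It *accepts* the set of shapes $K=\{s: x\langle s\rangle y\in S\}$.

Every probe accepts all binary shapes. The classification depends on which other shapes it accepts.

**Definition 3 (tame, prunable).** A probe is *flexible* if some finite list of accepted shapes contains nodes of all four kinds and has a nonnegative sum of totals. The language $S$ is **tame** if every probe is flexible. It is **prunable** if every probe accepts a shape with a top thin node.

Tame languages are clearly prunable.

**Example 4.**

(a) Every probe of $D_1$ accepts all shapes, so $D_1$ is tame.

(b) For $D_2$, take $a=$ `(`, $b=$ `)[`, $c=$ `]` and $t=x=y=\varepsilon$. Only binary shapes are accepted, so $D_2$ is not prunable.

(c) Let $S$ require the number of disagreeing bracket pairs to be divisible by $m$. In any probe, each node of a shape contributes a number of such pairs that depends only on its arity. Take a binary shape with $2m$ leaves. Give $m$ of them one leaf child each, and give the others three each. The result is accepted, has total zero and contains all four kinds. So $S$ is tame.

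(d) Let $S$ encode, with one pair of brackets per node, the trees in which every node of arity at least $3$ has a unary ancestor. The probe $a=$ `(`, $c=$ `)`, $t=$ `()`, $b=x=y=\varepsilon$ accepts no shape with a top thick node, so $S$ is not tame.

This $S$ is nevertheless prunable. In a probe with $t\ne\varepsilon$, delete $bt$ from $xatbtcy$. This affects only the subtree of the lowest node whose interior contains both copies of $t$, and it lowers that node's arity to a positive value. Either the node has a unary ancestor, or it had arity $2$ and is now unary. Hence $xatcy\in S$. If $t=\varepsilon$, then $abc\equiv\varepsilon$ forces $abc=\varepsilon$, and all shapes are accepted.

Each probe defines *level automata* $\mathcal A_k$ with $O(k)$ states. The main states are $p_0,\dots,p_k,q_0,\dots,q_k$. They are joined by internally disjoint paths, called *segments*:
$$\text{initial}\xrightarrow{x}p_0,\quad p_l\xrightarrow{a}p_{l+1},\quad p_k\xrightarrow{t}q_k,\quad q_{l+1}\xrightarrow{b}p_{l+1},\quad q_{l+1}\xrightarrow{c}q_l,\quad q_0\xrightarrow{y}\text{final},$$
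for $0\le l<k$. An $\varepsilon$-edge is used only for an empty word.

Runs from $p_0$ to $q_0$ correspond to *$k$-shapes*, meaning shapes with all leaves at depth $k$. Accepting runs correspond to the $k$-shapes in $K$. Let $\beta_l(s)$ count the uses of the $b$-segment with index $l$. The shape has $1+\sum_{j<l}\beta_j(s)$ nodes at depth $l$, so
$$\mathrm{ex}_l(s)=\beta_l(s)-1-\sum_{j<l}\beta_j(s).\tag{1}$$
The perfect binary $k$-shape has $\beta_l=2^l$.

## 3 Repetitions in long runs

This section connects probes with arbitrary runs. A long run with few distinct factors contains nested repetitions. By Ramsey's theorem, some of them behave like a single fork.

The *type* of a fork consists of $e=[t]$ and the operations
$$f_r(h_1,\dots,h_r)=[a\,h_1\,b\cdots b\,h_r\,c]\qquad(r\ge1)$$
on $H$. It determines $\mathrm{val}(s)=[\langle s\rangle]$ for every shape $s$.

**Lemma 5.** There are finitely many types, and hence finitely many sets $K$ accepted by probes.

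*Proof.* Cut $b=vu$ at a lowest position. Write $a=a'a''$, where $a''$ is the shortest suffix of effect $\delta(u)$. Write $c=c''c'$, where $c''$ is the shortest prefix of effect $-\delta(u)$. Each of the five pairs
$$(a',c'),\quad(a'',c''),\quad(a'',v),\quad(u,v),\quad(u,c'')$$
concatenates to a well-matched word. It thus defines a map $H\to H$ by surrounding its argument. These five maps determine all $f_r$, since for $r\ge2$
$$f_r(h_1,\dots,h_r)=[\,a'\,(a''h_1v)(uh_2v)\cdots(uh_{r-1}v)(uh_rc'')\,c'\,],$$
and $f_1(h)=[a'(a''hc'')c']$. A set $K$ is determined by a type and a subset of $H$. ∎

Put $\pi(h)=f_2(h,e)$. A type, and any fork or probe of that type, is *normal* if:

1. $f_2(e,e)=e$;
2. no $f_r$ changes its value when $\pi$ is applied to one argument;
3. $f_1\circ f_1=f_1$.

For a normal type, these conditions give three operations on shapes that preserve $\mathrm{val}$.

- *Padding* replaces a leaf by a binary shape. It turns any shape into a $k$-shape, for all large $k$, without changing $\mathrm{ex}$.
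- *Sinking* replaces a proper subtree $s'$ by $(s',\text{leaf})$. By repeating it, we can move each irregular node $v$ down by a prescribed amount $d(v)\ge0$. This requires only that $d$ is nondecreasing along branches and that $d(v)=0$ if $v$ is the root.
- *Doubling* replaces a thin node by two consecutive thin nodes. It lowers the total by one and keeps every kind that was present.

**Definition 6 (tower).** A *tower of length $k$* is a sequence of prime runs $T_0,\dots,T_k$ with factorizations
$$T_l=a_l\,T_{l+1}\,b_l\,T_{l+1}\,c_l,\qquad\delta(b_l)=0 .$$
It is *uniform* if the labels of all the tuples $(a_l,b_l,c_l,T_{l+1})$ are forks of one normal type.

**Lemma 7 (long primes contain towers).** Suppose the nodes of a prime run $T$ have arity at most $A$ and give at most $M$ distinct pairs (run, depth). If no tower of length $k$ starts at $T$, then $|T|\le2(M(A+1))^k$.

*Proof.* The *rank* of a prime is the largest length of a tower starting at it. The rank of a node is at least that of each descendant.

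Consider a prime of rank $r$. Two of its nodes of rank $r$ cannot be equal runs at equal depth, since this would give a tower of length $r+1$. So it has at most $M$ nodes of rank $r$, and the rest consists of at most $MA$ subtrees of smaller rank. By induction it has at most $(M(A+1))^{r+1}$ nodes. Each node contributes at most two edges. ∎

**Lemma 8 (uniform towers).** For every $k$ there is a $k'$ such that, if a tower of length $k'$ starts at $T$, then a uniform tower of length $k$ starts at a factor of $T$.

*Proof.* For $i<m$, mark the leftmost copy of $T_m$ in each of the two copies of $T_{i+1}$ in $T_i$. This factorization of $T_i$ gives a fork. Colour the pair $(i,m)$ by its type. By Ramsey's theorem, for large $k'$ there is a homogeneous set of indices of any prescribed size. These indices form a tower whose forks all have one type $(e,(f_r))$.

Take three of the indices, $i<m<m'$. Then $e=[T_m]=f_2(e,e)$. Replacing the leftmost copy of $T_m$ in $T_i$ by a word of class $h$ gives class $\pi(h)$, and the same holds for the other two pairs. Hence $\pi\circ\pi=\pi$. Comparing the forks for $(i,m')$ and $(i,m)$ gives
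$$f_r(h_1,\dots,h_r)=f_r(\pi h_1,\dots,\pi h_r).$$
Together these facts imply conditions 1 and 2.

To obtain condition 3, group the levels into blocks of $j=|H|!$. In each block, mark the leftmost and rightmost of the $2^j$ copies of its lowest prime. The resulting fork has operations $f'_r$. Each $f'_r$ evaluates a $j$-shape with $r$ distinguished leaves, and this shape depends only on $j$ and $r$. So all blocks have the same type.

We have $f'_2(e,e)=e$ and $\pi'=\pi^j=\pi$. Condition 2 persists because each distinguished leaf is an argument of an old operation. Finally, $f'_1=f_1^{\,j}$ is idempotent. ∎

Suppose $xT_0y$ is an accepting run and $T_0,\dots,T_k$ is a uniform tower. Its first fork and the labels of $x,y$ form a normal probe, which accepts some set $K$.

For a $k$-shape $s$, let $T(s)$ be its encoding using $a_l,b_l,c_l$ at depth $l$ and $T_k$ at the leaves. This is a prime run with the endpoints of $T_0$, and it uses each piece at its original height. By uniformity, $xT(s)y$ is accepting if and only if $s\in K$. Induction on $s$ gives
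$$\psi(T(s))-\psi(T_0)=\sum_{l<k}\mathrm{ex}_l(s)\,\psi(b_lT_{l+1}).\tag{2}$$

## 4 Shortest paths

The input to the problem $\mathrm{SP}(S)$ is an $S$-automaton with nonnegative integer edge weights and a bound, all written in binary. The question is whether some accepting run has weight at most the bound.

**Theorem 9.** If $S$ is prunable, then every weighted $n$-state $S$-automaton with an accepting run has a minimum-weight accepting run of length $n^{O(1)}$, and $\mathrm{SP}(S)$ is in NC. Otherwise, minimum-weight runs may need length $2^{\Omega(n)}$, and $\mathrm{SP}(S)$ is P-complete under logspace reductions.

### 4.1 Prunable storage

The idea is to drop one expensive repetition and to make all necessary repairs at a much smaller scale.

Consider the set $K$ of a normal probe. Choose a shape in $K$ with a top thin node $v$, say at depth $l$. Sink all other irregular nodes by a large constant. The resulting shape $s\in K$ satisfies
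$$\sum_j\mathrm{ex}_j(s)\lambda_j<0\quad\text{whenever all }\lambda_j>0\text{ and }\lambda_j\le2^{\,l+1-j}\lambda_l\text{ for }j>l.\tag{3}$$
By Lemma 5 and padding, we can take these shapes to be $k$-shapes for one constant $k$.

Let the *cost* of an edge be its weight plus $\eta>0$. We choose $\eta$ so small that a cheapest accepting run also has minimum weight. For each productive variable, fix the root rule of one cheapest parse tree. Along the fixed rules, minimum cost never increases, and it drops in one of any two consecutive steps. Unfolding these rules therefore gives a cheapest accepting run whose parse tree repeats no variable on a branch. Its nesting tree has arities and depths at most $V$, and it has at most $V$ distinct primes.

Suppose this run contains a uniform tower of length $k$. Put $\lambda_j=\mathrm{cost}(b_jT_{j+1})$. For $j>l$,
$$\lambda_l\ge\mathrm{cost}(T_{l+1})\ge2^{\,j-l-1}\mathrm{cost}(T_j)\ge2^{\,j-l-1}\lambda_j .$$
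By (2) and (3), there is a cheaper accepting run, a contradiction. Lemmas 7 and 8 now bound the length of the run by a polynomial.

Its parse tree thus has Strahler number $O(\log n)$. Let $c_j(X)$ be the minimum weight of a parse tree with root $X$ and Strahler number at most $j$. A tree has Strahler number at most $j+1$ exactly if it has a branch whose side subtrees all have Strahler number at most $j$. So $c_{j+1}$ is obtained from $c_j$ by one ordinary shortest path computation in a graph on the variables. Performing $O(\log n)$ such computations is in NC.

### 4.2 Non-prunable storage

Take a probe that accepts no shape with a top thin node. In $\mathcal A_k$, give the $b$-segment with index $l$ weight $w_l=2^{k(k-l)}$. All other segments have weight zero.

Let $s$ be an accepted non-binary $k$-shape, and let $l$ be the least depth of an irregular node. All irregular nodes at depth $l$ are thick. Hence $\beta_j(s)=2^j$ for $j<l$, and $\beta_l(s)\ge2^l+1$. Since $w_l>\sum_{l<j<k}2^jw_j$, the shape $s$ is heavier than the perfect one. The perfect shape is therefore the unique optimum, and its run has length at least $2^k$.

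Membership in P is known [5]. For hardness, we reduce from the value problem for layered Boolean circuits of fan-in two [11]. The output is in layer $0$, gates in layer $i$ read layer $i+1$, and the last layer $L$ holds constants. Name the gates by $m$-bit strings, with $m$ logarithmic, and set $k=L(m+2)$.

We construct a deterministic controller that reads the sequence of segments of the perfect $k$-shape. At the start of a subtree, it can enter the left child by reading $a$. It can enter the right child by waiting for the $b$ of the current level. At the end of a subtree, the next segment, $b$ or $c$, reveals which child has just ended. The controller can then advance to the end of the parent. So it can descend along an address, forget the address, and recover it while climbing back.

The controller evaluates a gate $g$ of layer $i$ on a subtree at depth $i(m+2)$, as follows.

1. Descend along the address $00g$, forget $g$, and evaluate its first input. Let the result be $v$.
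2. Climb $m+1$ levels and recover $g$. The next segment is $b$, which shows that this was the first call. Enter the right child, descend along $vg$, forget $v$ and $g$, and evaluate the second input.
3. Climb $m+1$ levels and recover $v$ and $g$. The next segment is $c$, which shows that this was the second call. Compute the value of $g$.

Constants are evaluated at the leaves. The controller stores only a depth and $O(m)$ bits, so it is constructible in logarithmic space. It accepts if the output is true.

Take the product of the controller with $\mathcal A_k$, and use the weight of the perfect shape as the bound. This is a positive instance exactly if the circuit evaluates to true. Theorem 9 follows. ∎

## 5 Parikh image: Unbounded alphabet

**Theorem 10 (trichotomy).** Let $S$ be a well-matched visibly pushdown language.

1. If $S$ is not expansive, then $P_S(n)=n^{O(1)}$.
2. If $S$ is expansive and tame, then $n^{\Omega(\sqrt{\log n/\log\log n})}\le P_S(n)\le n^{O(\log n)}$.
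3. If $S$ is not tame, then $2^{\Omega(n)}\le P_S(n)\le2^{O(n^2)}$.

Items 1 and 3 show that non-expansive languages are tame, so the cases are disjoint. We first prove item 3. The quasi-polynomial upper bound takes Sections 5.2–5.4, and the remaining lower bound is in Section 5.5.

### 5.1 The exponential case

**Lemma 11.** If a probe is not flexible, then its level automaton $\mathcal A_k$ can be given input labels so that every Parikh-equivalent NFA has at least $2^k$ states.

*Proof.* Let each $b$-segment read its own letter, and let all other segments read nothing. The Parikh image consists of the vectors $\beta(s)$ of accepted $k$-shapes.

The vector $\beta^*$ of the perfect shape has coordinate sum $2^k-1$. In an NFA with fewer than $2^k$ states, an accepting path for $\beta^*$ contains a cycle with a nonzero Parikh vector $p$. Then $\beta^*+p$ and $\beta^*-p$ both lie in the image. The affine map (1) is injective and sends $\beta^*$ to zero. So there are accepted shapes $s,s'$ with $\mathrm{ex}(s)=-\mathrm{ex}(s')\ne0$.

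In one of the two shapes, the first nonzero coordinate of $\mathrm{ex}$ is negative. Its first level with irregular nodes then has excess at most zero, so that level contains a top thin node. Likewise, the other shape contains a top thick node. The last nonzero coordinate gives the two bottom kinds in the same way. The totals sum to zero, so the probe is flexible, a contradiction. ∎

A grammar with $V$ variables and at most two variables per right-hand side has a Parikh-equivalent NFA whose size is $2^{O(V)}$ times a polynomial in the grammar size [9]. This completes item 3.

### 5.2 Balancing

By (2), a shape with $\mathrm{ex}(s)=0$ rearranges a tower without changing $\psi$. We show that tameness always supplies a nontrivial shape of this kind.

**Lemma 12 (balancing lemma).** If $S$ is tame, then every normal probe accepts a non-binary shape $s$ with $\mathrm{ex}(s)=0$.

*Proof.* We first find irregular shapes that can be used any number of times. We then arrange their nodes so that the excesses cancel on every level.

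*Step 1: repeatable shapes.* Fix the fork. A *demand* is a set of the form $F=\{[w]: w\in W,\ x'wy'\in S\}$ that contains $e$. Let $F_0$ be the demand of the given probe.

For a shape $s$, put $F\cdot s=\{h:f_2(h,\mathrm{val}(s))\in F\}$. If this set contains $e$, it is a demand, and we draw an arc from $F$ to $F\cdot s$ labelled $s$. The labels of the arcs leaving $F$ are exactly the shapes accepted by the probe with context $(x'atb,\;cy')$. That probe is flexible. The *total* of a path is the sum of the totals of its labels.

We claim that there are a demand $F$, a path $\rho$ from $F_0$ to $F$, and a closed path $\omega$ at $F$ such that both totals are nonnegative and $\omega$ contains all four kinds. Call a demand *tight* if no path from it has positive total.

Suppose first that a tight demand is reachable from $F_0$ with nonnegative total. Arcs of total zero lead from tight demands to tight demands. At a tight demand, flexibility provides arcs of total zero that contain all four kinds. Follow arcs of total zero into a bottom strongly connected component of the graph they form. There, these arcs extend to the required closed path.

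Otherwise, every demand reached with nonnegative total starts a path of positive total. Concatenating such paths gives arbitrarily large totals. From each of the finitely many demands, a bottom strongly connected component of the whole graph can be reached at bounded loss. So some bottom component is reached with nonnegative total.

Continue with positive paths until an endpoint repeats. This gives a demand $F$ in the component with a positive closed path. The arcs at $F$ that contain the four kinds extend to another closed path. Adding enough copies of the positive one makes its total nonnegative. The claim follows.

A path from $F_0$ with labels $s_1,\dots,s_m$ yields the accepted *comb*
$$((\cdots((\text{leaf},s_m),s_{m-1})\cdots),s_1).$$
Let $\Phi$ be the list of shapes on $\omega$, and let $\Psi$ be the list on $\rho\omega$. In each list, double a thin node until the totals sum to zero. Values do not change. So the comb made of $\Psi$ followed by any number of copies of $\Phi$ is accepted.

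*Step 2: cancellation.* For an irregular node $v$ of such a comb, let $\mathrm{dep}(v)$ be its depth within its own shape of the list. Assign integer levels $\lambda(v)$ to the irregular nodes so that $\lambda(v)-\mathrm{dep}(v)$ is nondecreasing along branches. By sinking, any such assignment can be realized up to a common additive constant. It remains to find one in which every level has excess zero.

Let all depths in $\Phi$ and $\Psi$ be less than $d$. Fix a node of each kind in $\Phi$. Let $u$ and $u'$ be the excesses of the chosen top thick and bottom thick nodes, and put $M=u+u'+1$.

Take a parameter $\ell\ge d$. Place $\Psi$ with $\lambda=\mathrm{dep}$. For each *shift* $j=0,\dots,\ell-1$, place $M$ copies of $\Phi$ with $\lambda=\mathrm{dep}+j$.

Each level in $[d,\ell)$ now has excess zero, because it meets every depth of $\Phi$ exactly $M$ times. Only the *upper* levels $[0,d)$ and the *lower* levels $[\ell,\ell+d)$ remain. Their $2d$ excesses do not depend on $\ell$, and they sum to zero.

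For an upper level with excess $r$, choose $i,j\ge0$ with $r+iu-j=0$. We say that the level *requests* $i$ thick nodes and $j$ thin nodes. Do the same for the lower levels, with $u'$ in place of $u$. Summing these equations shows that the number of thin requests equals the combined excess of the thick requests. So the requests split into groups $1,\dots,G$, each containing one thick request and having excess zero. Each group has at most $M$ members.

Set $\ell=(G+1)d$. We serve each request of group $g$ from its own copy of $\Phi$. An upper request uses the chosen top node of that copy, and a lower request uses the chosen bottom node, thin or thick as required. Pick the copy so that this node lies on level $gd$, and move the node to the requesting level.

Enough copies exist, since each shift has $M$ copies and group $g$ uses only shifts in $((g-1)d,\,gd]$. The assignment remains realizable: each copy has at most one node moved, top nodes move up, and bottom nodes move down. Level $gd$ loses nodes of combined excess zero, and all requests are met. Every level now has excess zero. ∎

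By Lemma 5 and padding, we can choose all these shapes to be $k$-shapes for one constant $k$.

### 5.3 Rearranging runs

Lemma 7 applies only to runs with few distinct factors. The next lemma produces such runs by a greedy pairing of subtrees.

**Lemma 13 (sharing).** Consider an acyclic grammar with $R$ rules, in which each right-hand side has at most two variables and repeats none. For every parse tree there is one with the same root and the same multiset of rules that has at most $R^2$ distinct subtrees.

*Proof.* Process the rules bottom-up, keeping a multiset of finished trees, called the pool. Each rule is handled in rounds. A round chooses one tree from the pool for each variable on the right-hand side. It combines their copies into copies of one new tree, until a chosen tree runs out or the rule reaches its prescribed multiplicity.

The multiplicities come from a parse tree. So the pool always contains the required variables, and exactly one tree remains at the end.

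Every round except the last one for a rule removes a distinct tree from the pool. Each rule therefore raises the number of distinct trees in the pool by at most one, and takes at most $R$ rounds. Each round creates one new tree. ∎

**Lemma 14 (runs of bounded height).** Let $S$ be tame. There is a polynomial $m=m(n,D)$ with the following property. Suppose $xwy$ is an accepting run and $w$ is well matched with heights at most $D$. Then there is a well-matched run $w'$ with the same endpoints as $w$ such that $xw'y$ is accepting, $\psi(w')=\psi(w)$, and at most $m$ nodes of the nesting tree of $w'$ are longer than $m$.

*Proof.* Consider all well-matched runs $w'$ with the endpoints of $w$ and heights at most $D$, such that $\psi(w')=\psi(w)$ and $xw'y$ is accepting. There are finitely many. Let $Q_j$ be the sum of the squared arities at depth $j$ of the nesting tree. Call $w'$ *extremal* if it maximizes $(Q_0,Q_1,\dots,Q_D)$ lexicographically.

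*An extremal run has at most $N$ nodes of arity greater than $N$ at each depth.* In such a node, two prefixes of the list of children have the same sort. If there were more than $N$ such nodes at depth $j$, two of them would have the same repeated sort. Let their arities be $A_1\ge A_2$.

Take the block between the two prefixes in the second node. Insert it after a prefix of that sort in the first node. Both interiors keep their sorts, and heights and $\psi$ are unchanged. If the block has $r\ge1$ primes, then $Q_j$ grows by $2r(A_1-A_2)+2r^2$, while $Q_0,\dots,Q_{j-1}$ stay the same. This contradicts extremality.

*An extremal run contains no uniform tower of length $k$.* Otherwise, replace $T_0$ by $T(s)$, where $s$ comes from Lemma 12. By (2), the result is another candidate. Let $l$ be the least depth of an irregular node of $s$. The replacement changes each of the $2^l$ copies of $T_l$ into a run
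$$a_l\,X_1\,b_l\cdots b_l\,X_{2+z}\,c_l,$$
where the $X_i$ are primes and $z$ is the excess of the corresponding node of $s$. These numbers $z$ sum to zero and are not all zero.

Let $j$ be the lowest height on $b_l$, including its endpoints. In each copy of $T_l$, the factor $T_{l+1}b_lT_{l+1}$ lies in the interior of one node of depth $j$. That node lies within the copy, because $T_l$ is prime. These $2^l$ nodes have a common arity $A$.

After the replacement, their arities are $A+rz$, where $r\ge1$ is the number of edges of $b_lT_{l+1}$ that start at height $j$. The primes $X_i$ have depth greater than $j$, so no other arity at depth at most $j$ changes. Thus $Q_j$ grows by $r^2\sum z^2>0$, again a contradiction.

Now let $w'$ be extremal. Mark the root, all nodes of arity greater than $N$, and their ancestors. At most $N(D+1)^2+1$ nodes are marked. It remains to bound the length of an unmarked prime $U$.

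In the parse tree of $U$, annotate each variable with its starting height, and each list variable also with its number of primes. The annotated rules form an acyclic grammar with $R=\mathrm{poly}(n,D)$ rules. Lemma 13 gives a prime $U'$ with at most $R^2$ distinct pairs (run, depth). It has the same sort, the same $\psi$ and the same multiset of arities at every depth as $U$.

Replacing $U$ by $U'$ therefore gives another extremal run. So $U'$ contains no uniform tower of length $k$. By Lemmas 7 and 8,
$$|U|=|U'|\le2\,(R^2(N+1))^{k'} .\qquad ∎$$

We next remove the bound on heights. A *trunk* of a parse tree is a union of paths that start at the root. A parse tree is *$(m,0)$-sparse* if it has at most $m$ nodes. It is *$(m,j+1)$-sparse* if it has a trunk of at most $m$ paths such that all subtrees hanging off the trunk are $(m,j)$-sparse.

**Lemma 15 (sparse runs).** If $S$ is tame, there is an $m=\mathrm{poly}(n)$ such that every accepting run has the same $\psi$ as an accepting run with an $(m,2)$-sparse parse tree.

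*Proof.* We start with the usual removal of pumps from proofs of Parikh's theorem. Put $D=V^2+1$, and measure the height of a parse tree in nodes.

If the height exceeds $D$, take a subtree of height $D$. Some variable occurs $V+1$ times on one of its branches. Two of the corresponding nested subtrees contain the same set of variables. Remove the context between them, which we call a *pump*. This preserves the set of variables in the whole tree. Repeat until the height is at most $D$.

For each remaining variable $X$, choose one node that carries $X$. Reinsert all the $X$-pumps directly above that node, one on top of another. The result is accepting and has the original $\psi$. The paths to the chosen nodes form a trunk of at most $V$ paths. Every subtree hanging off this trunk has height at most $D$.

Apply Lemma 14 to the yields of the hanging subtrees, one after another, each in its current context. For a prime, apply it to the interior. Classes on the trunk may change, but its form does not, and the run stays accepting.

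Each new hanging subtree is $(\mathrm{poly}(n),1)$-sparse. Indeed, take one path through the entire list of children for its root and for each of its long nodes. Only short primes hang off these paths. ∎

### 5.4 Parikh image under Strahler bounds

**Lemma 16 (Esparza et al. [9]).** For every $\sigma$ there is an NFA with $n^{O(\sigma+1)}$ states whose Parikh image is contained in that of the $S$-automaton. It includes all vectors read along accepting runs whose parse trees have Strahler number at most $\sigma$.

*Proof.* The NFA stores a multiset of at most $\sigma+1$ variables. It starts with the list variable of an accepting sort and accepts with the empty multiset. In each move it applies one rule and reads input labels of the edges that the rule produces. A tree of Strahler number at most $\sigma$ fits within this bound if the child of smaller Strahler number is always completed first. ∎

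Suppose a trunk has at most $m$ paths and all hanging subtrees have Strahler number at most $\sigma$. By induction along the trunk, the whole tree has Strahler number at most $\sigma+1+\log_2m$. An $(m,2)$-sparse tree thus has Strahler number at most $3\log_2m+2$. Lemmas 15 and 16 give $P_S(n)\le n^{O(\log n)}$ for tame $S$.

For item 1, colour each node of a parse tree by its variable with the endpoints erased. There are $c=2|H|$ colours. A perfect binary tree of depth $c$ with $c$ colours has a node whose colour occurs in both of its subtrees. Indeed, either the root is such a node, or one subtree has fewer colours and induction applies. So if $S$ is not expansive, all accepting runs have Strahler number below $2|H|$. Lemma 16 then gives a polynomial NFA.

### 5.5 Simulating a counter

Chistikov and Vyalyi [8] prove $P_{D_1}(n)\ge n^{\Omega(\sqrt{\log n/\log\log n})}$; their hard automata need no zero tests. The next lemma therefore completes the proof of Theorem 10.

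**Lemma 17.** If $S$ is expansive and tame, then every $n$-state $D_1$-automaton is equivalent to an $S$-automaton with $O(n)$ states.

*Proof.* We may assume that a prime variable witnesses expansiveness. Indeed, if a list variable $X$ derives two copies of itself, one of them lies below a prime variable $P$ that is not above the other. Then $X$ derives $X$ and $P$ side by side, and $P$ derives $X$. Hence $P$ derives two copies of itself.

So there is a prime $t$, occurring in a word of $S$, that is equivalent to a prime $u_1tu_2tu_3$. Put
$$a=u_1u_1tu_2,\qquad b=u_3u_2u_1,\qquad c=u_2tu_3u_3 .$$
This is a fork with $atbtc\equiv t$, and it encodes every shape as a prime.

*Finding a horizontal pump.* Let $xty\in S$. Apply Lemma 14 to the run of the perfect shape in the corresponding automaton $\mathcal A_k$. The run has length at least $2^k$, while $n$ and $D$ are $O(k)$. For large $k$, the rearranged run thus has a node of arity greater than $N$.

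Two prefixes of that node's children have the same sort, and the block between them is a cycle. Every cycle of $\mathcal A_k$ uses the $t$-segment, so two turns around this cycle contain $t$. We obtain a word $z\in W$ containing $t$, and nonempty words $\lambda,\mu$, such that for all $r\ge0$ the word $\lambda z^r\mu$ is a prime and $x\lambda z^r\mu y\in S$.

*Nesting the pumps.* Call every prime *$0$-rich*. Call a prime $\lambda z\mu$, with $\lambda,\mu\ne\varepsilon$, *$(j+1)$-rich* if $z\in W$ contains a $j$-rich prime and $\lambda z^r\mu\equiv\lambda z\mu$ for all $r\ge0$.

We show by induction on $j$ that every context accepting $t$ accepts a $j$-rich prime. Start from $\lambda z^{|H|}\mu$ as above. In each copy of $z$ in turn, replace $t$ by a $j$-rich prime accepted in its current context. This gives $\lambda z_1\cdots z_{|H|}\mu$. Two of the $|H|+1$ prefixes $z_1\cdots z_i$ are equivalent, and the block between them witnesses $(j+1)$-richness.

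An $|H|$-rich prime gives a chain of $|H|+1$ nested primes, two of which are equivalent. Call them $w=\lambda z\mu$ and $w'$, with $z=z'w'z''$. Put $\alpha=z'\lambda$ and $\gamma=\mu z''$. Then
$$\delta(\alpha)=-\delta(\gamma)\ge1,\qquad \alpha z^r\gamma\equiv z\quad(r\ge0).$$
Moreover, there are words $x',y'$ with $x'z^ry'\in S$ for all $r\ge0$.

*The simulation.* Put $q=\delta(x')+1$. Let $\varphi$ map an increment to $\alpha^q$ and a decrement to $\gamma^q$. If $v\in D_1$, then by induction $\varphi(v)$ is equivalent to a power of $z$, so $x'\varphi(v)y'\in S$. If $v\notin D_1$, then $x'\varphi(v)y'$ has nonzero effect or a negative height, so it is not in $S$.

The required $S$-automaton issues $x'$, simulates the counter through $\varphi$, and issues $y'$. ∎

## 6 Parikh image: Fixed alphabet

**Theorem 18.** Let $S$ be tame and let $\Sigma$ be fixed. Every $n$-state $S$-automaton over $\Sigma$ has a Parikh-equivalent NFA with $\mathrm{poly}(n)$ states.

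Say that a subset of $\mathbb N^\Sigma$ has *norm at most $B$* if it is a union of linear sets whose bases and periods have entries at most $B$. We use two known facts for fixed $\Sigma$ ([12, 13]; see also [4]).

- The Parikh image of an $M$-state NFA has norm $\mathrm{poly}(M)$.
- A set of norm at most $B$ is a union of $\mathrm{poly}(B)$ linear sets, each with at most $|\Sigma|$ periods and with entries $\mathrm{poly}(B)$. It is therefore the Parikh image of an NFA with $\mathrm{poly}(B)$ states.

Consequently, *any* union of Parikh images of $M$-state NFA is the Parikh image of one NFA with $\mathrm{poly}(M)$ states.

*Proof of Theorem 18.* Take $m$ from Lemma 15. Let $Y_j(X)$ be the set of Parikh vectors read along the yields of $(m,j)$-sparse trees with root $X$. We show that $Y_j(X)$ has a polynomial NFA for $j=0,1,2$.

The set $Y_0(X)$ has norm at most $2m$. For the induction step, cut a trunk at its root, its leaves and its branching nodes. There are $O(m)$ such nodes. Fix their arrangement and the rules applied at them.

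Each remaining piece of the trunk is a path in a graph on the variables. A step of this path contributes the letters of one rule and possibly a vector from some $Y_j(Z)$. By induction, each piece has a polynomial NFA. So does each subtree hanging off a cut node. Concatenating these automata gives a polynomial NFA for the fixed arrangement.

The set $Y_{j+1}(X)$ is the union over all arrangements, so it too has a polynomial NFA. By Lemma 15, the Parikh image of the $S$-automaton is the union of the sets $Y_2(X)$ over the list variables of accepting sorts. ∎

## A Deciding the classification

**Theorem 19.** Given a visibly pushdown automaton for $S\subseteq W$, one can decide whether $S$ is expansive, whether it is tame, and whether it is prunable.

*Proof.* Expansiveness asks whether a useful variable of one computable grammar derives two copies of itself. This is decidable.

For the other two properties, we list probes that realize all possible sets $K$. Consider words $u_1,u_2,v_1,v_2$ such that all four words $u_iv_j$ are well matched. The quadruples of maps $h\mapsto[u_ihv_j]$ form a submonoid of $(H^H)^4$. This monoid is generated by two cases: all four words are well matched, or the $u_i$ are single calls and the $v_j$ are single returns.

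We can therefore compute the monoid, together with witnessing words. This also gives all maps $h\mapsto[xhy]$ with $xy\in W$. By the proof of Lemma 5, combining these witnesses with representatives of $H$ yields the required finite list of probes.

Each set $K$ is an effectively regular language of unranked trees. So is the subset $K_\kappa$ of shapes that contain a node of kind $\kappa$. Prunability thus reduces to emptiness tests.

The total of a shape is its number of leaves, minus its number of inner nodes, minus one. By Parikh's theorem, the sets of totals of $K$ and of each $K_\kappa$ are effectively semilinear. A probe is flexible exactly if one of the following holds:

- all four sets $K_\kappa$ are nonempty, and $K$ has a shape of positive total;
- each $K_\kappa$ has a shape of total zero.

Both conditions can be tested. ∎

## B Beyond well-matched storage

**Proposition 20.** For every visibly pushdown language $S$, either $P_S(n)\le n^{O(\log n)}$ or $P_S(n)\ge2^{\Omega(n)}$. The problem $\mathrm{SP}(S)$ is in NC or P-complete. The criteria for both alternatives are decidable.

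*Proof.* In each word of $S$, replace the unmatched calls and returns by marked internal copies. This gives a well-matched visibly pushdown language $S'$. An automaton can guess the marks, so the upper bounds for $S'$ transfer to $S$.

For the lower bounds, take the probe of $S'$ used in Lemma 11 or Section 4.2. In both cases it is not flexible. If $\delta(a)=0$, then $a,b,c$ are well matched, and an NFA with $O(k)$ states simulates $\mathcal A_k$ by tracking a class. This contradicts Lemma 11, so $\delta(a)>0$.

Marks occur only at height zero, and $xa(atbtc)btcy\in S'$. Hence $a,b,c,t$ contain no marks, and $x\langle s\rangle y$ is correctly marked for every shape $s$. After the marks in $x$ and $y$ are erased, $\mathcal A_k$ accepts the same shapes as an $S$-automaton. Both lower bounds therefore apply to $S$. ∎

The last construction uses a self-checking prefix, in the spirit of Pierre and Farinone [15].

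**Proposition 21.** There is a context-free language $S$ with $2^{\Omega(n^{1/4})}\le P_S(n)\le2^{O(\sqrt n)}$.

*Proof.* Over the letters $\mathtt0,\mathtt1,\mathtt2$, put $g_1\cdots g_m=\mathtt2\,\mathtt1\,\mathtt2\,\mathtt1^2\cdots\mathtt2\,\mathtt1^d$, so that $m=d(d+3)/2$. Let
$$c_d=g_1\mathtt0\;g_2\mathtt0^2\cdots g_m\mathtt0^m .$$
The language $S$ consists of the words $u\#w$, with $u\in\{\mathtt0,\mathtt1,\mathtt2\}^*$ and $w$ over two pairs of brackets, that satisfy at least one of the following conditions:

1. $u$ is none of the words $c_d$;
2. the effect of some prefix of $w$ exceeds the number of letters $\mathtt2$ in $u$;
3. $w\in D_2$.

The first two conditions define a one-counter language. For condition 1, the automaton guesses a format error or two consecutive blocks whose counts do not increase by one. So $S$ is context-free.

*Upper bound.* By [4], the runs that satisfy condition 1 or 2 have a Parikh-equivalent NFA of size $n^{O(\log n)}$. Any other accepting run issues some $c_d$ and then a word of $D_2$ with heights at most $d$.

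If $m>2n$, three of the letters $g_i$ are issued from the same state. Exchanging the two cycles between them preserves $\psi$ and makes condition 1 true. If $m\le2n$, then $d\le2\sqrt n$, and an NFA with $2^{O(\sqrt n)}$ states can store the entire stack.

*Lower bound.* An automaton with $O(d^4)$ states can issue $c_d\#$ and then run the level automaton $\mathcal A_d$ of Example 4(b). Conditions 1 and 2 never hold on its runs. By Lemma 11, every Parikh-equivalent NFA has at least $2^d$ states. ∎
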